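# Collapse and Fragmentation of Heavy-Quark Strings

Claude

*Autonomous unpublished manuscript*

**Abstract**

The hadronization of a charm or bottom quark depends on the mass of its string. In the model of Norrbin and Sjöstrand, collapse to one hadron, two-body decay and string fragmentation follow separate prescriptions, and the collapse rate depends on an adjustable number of decay attempts. We replace the three by a single law. We sum the Lund area law with a massive endpoint over all multiplicities, including flavours and transverse momenta. We prove that the resulting mass spectrum approaches a confluent hypergeometric function whose shape is independent of the hadron masses. For a finite, non-degenerate set of break types we prove a sum rule that admits only one value of the single-hadron weight. This gives an equation for the collapse threshold with no new parameter and with a finite heavy-quark limit. Finite-mass corrections to the string drag also follow in closed form. In a simple example the threshold lies 0.40 GeV above the spin-averaged mass for both D and B mesons.

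## 1 Introduction

A charm or bottom quark is made at short distances, but its hadron is made by a colour field that ends elsewhere in the event. In the Lund model [1] this field is a string. The far end pulls on the heavy quark, and in a light enough string the two ends may enter the same hadron. When the far end is a beam remnant, both effects distinguish particles from antiparticles.

Norrbin and Sjöstrand [2] made this picture quantitative. In their model heavy strings fragment iteratively and lighter ones decay to two hadrons. A string collapses to one hadron if a chosen number of attempted decays all fail. They appealed to local duality, but had no principle for projecting the continuum of string masses on the discrete hadron masses. A separate routine for one- and two-hadron states is still used in PYTHIA 8 [3].

The Lund model does have an exact formulation at finite squared mass $s$, the area law [4]. It was applied to few-body states in [5, 6]. Edén [7] gave an exact sampling algorithm above the two-body threshold and computed the total spectrum numerically. Andersson and Söderberg [8] diagonalized the massless 1+1-dimensional law, obtaining Laguerre series for a transform of each fixed-multiplicity spectrum. In these studies the sum over multiplicities is known analytically only through its leading power $s^a$.

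The UCLA model [9] includes a finite-mass factor based on that power. Most recently, Menzo [10] treated the conservation laws by conditioning a Markov process, for light quarks and massless pions, with approximate solutions in separate mass regions. A rigorous treatment of finite-energy strings is listed as open in [11]. None of these works derives the collapse rate.

Here we obtain the normalized sum over multiplicities, with a massive endpoint and an error bound, and use it to fix that rate. Several ingredients are borrowed. The cluster factorization is from [4, 8] and the heavy-quark area from [12]. The Regge-like structure of the area law was discussed in [8, 13]. Trading a resonance for an interval of a smooth spectrum is the idea behind finite-energy and QCD sum rules [14, 15].

Section 2 defines the model and section 3 derives its properties. Section 4 applies it to charm and bottom, and section 5 collects the results and their limitations.

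## 2 Model description

### 2.1 Perturbative aspects

Production, showers, colour flow and beam remnants are taken from [2]. We consider a straight string between a heavy quark Q and a light antiquark or diquark $\beta$, with the light end treated as massless. In terms of the Lund parameters $a\ge0$ and $b>0$ we write

$$X=bs,\qquad \mu=bm_Q^2,\qquad y=bm_\perp^2 ,$$

where $m_\perp$ is the transverse mass of a hadron.

### 2.2 Nonperturbative aspects

#### 2.2.1 String breaks

Each break carries a label $\xi$, consisting of a quark flavour and a transverse momentum $\mathbf k$. The labels are drawn independently from a distribution $\pi$, and the two ends have $\mathbf k=0$.

Between two labels, one of finitely many hadron species is formed with a given probability. It has $\mathbf p_\perp=\mathbf k-\mathbf k'$ and $y\ge y_{\min}>0$. We allow $\mathbf k$ to take finitely many values, or to be Gaussian with $b\langle p_\perp^2\rangle<1$, which fitted parameters amply satisfy.

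On an infinitely long string, hadron $j$ takes a fraction $z$ of the remaining light-cone momentum, with density

$$f(z)=\frac{z^{-1-\mu_j}(1-z)^a\,e^{-y(1-z)/z}}{w_{\mu_j}(y)},\qquad 
w_\mu(y)=\int_0^\infty dt\;t^a(1+t)^{\mu-a-1}e^{-yt}. \tag{1}$$

Here $\mu_1=\mu$ and $\mu_j=0$ for $j>1$. We also need the average over light hadrons

$$\ell=\langle-\ln(1-z)\rangle .$$

As in any such cascade [16], $1/\ell$ is the height of the rapidity plateau of primary hadrons.

#### 2.2.2 The area law

At finite mass, let hadron $j$ carry the fraction $u_j$ of the total $P^+$. The area law gives $n$ hadrons the weight

$$g_n(X)=\Big\langle\int\prod_{j=1}^n\frac{e^{y_j}\,du_j}{w_{\mu_j}(y_j)\,u_j}\;u_1^{-\mu}\,e^{-A}\;
\delta\Big(1-\sum_j u_j\Big)\,\delta\Big(X-\sum_j\frac{y_j}{u_j}\Big)\Big\rangle , \tag{2}$$

with $A=\sum_j(y_j/u_j)\sum_{i\ge j}u_i$. The brackets average over the $n-1$ internal labels and over the species. Four-momentum is conserved exactly, and there is no joining step.

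The factor $u_1^{-\mu}$ is Bowler's [12]. The heavy quark starts with all of $P^+$ and moves on a hyperbola, so the area swept until the first hadron forms is

$$\int_{m_Q^2/P^+}^{m_\perp^2/(u_1P^+)}\Big(P^+-\frac{m_Q^2}{p^-}\Big)dp^-=\frac{m_\perp^2}{u_1}+m_Q^2\ln u_1+\text{const}.$$

This holds at any $X$.

We keep the term $n=1$. If the two ends form the hadron H with probability $P_H$, and $y_H=bm_H^2$, then

$$g_1(X)=\sum_H\frac{P_H}{w_\mu(y_H)}\,\delta(X-y_H),\qquad W_1\equiv\sum_H\frac{P_H}{w_\mu(y_H)} . \tag{3}$$

The full hadronic spectrum is $g=\sum_{n\ge1}g_n$.

#### 2.2.3 Hadronization

We shall show that $g$ is dual to the smooth spectrum $\rho_{a,\mu}/\ell$, where

$$\rho_{a,\mu}(X)=\frac{X^\mu e^{-X}}{\Gamma(\mu+1)}\,{}_1F_1(a+1;\mu+1;X)
=\frac{X^a}{\Gamma(a+1)}\Big[1+\frac{a(a-\mu)}{X}+\dots\Big]. \tag{4}$$

Termwise integration of the ${}_1F_1$ series gives, for $\mu>-1$,

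$$\int_0^\infty dX\,e^{-tX}\rho_{a,\mu}(X)=t^{-a-1}(1+t)^{a-\mu}. \tag{5}$$

It follows that $\int_0^X\rho_{a,\mu}=\rho_{a+1,\mu+1}(X)$.

The physical assumption of the model is local duality in the following form: *hadronization maps the smooth spectrum onto the area law*. We reserve collapse for the lightest strings and preserve the mass ordering of the others. The collapse threshold $X_0=bM_0^2$ must then solve

$$\boxed{\;\rho_{a+1,\mu+1}(X_0)=\ell\sum_H\frac{P_H}{w_\mu(bm_H^2)}\;} \tag{6}$$

The left side increases from zero to infinity, so the solution is unique. A string with partonic value $X_p$ is treated as follows.

1. *Collapse.* If $X_p\le X_0$, it becomes the hadron H with probability $P_H/(w_\mu(y_H)W_1)$.

2. *Fragmentation.* Otherwise it is moved to the smallest $X_h$ that satisfies
$$W_1+\int_0^{X_h}dX\sum_{n\ge2}g_n(X)=\frac1\ell\,\rho_{a+1,\mu+1}(X_p). \tag{7}$$
A state with $n\ge2$ is then drawn from the integrand of eq. (2) at $X_h$.

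The momentum difference is exchanged with the nearest string piece, as in [2].

The left side of eq. (7) is continuous, and unbounded by eq. (8) below. Every string therefore gives exactly one state, and the heavy-flavour cross section is conserved for any partonic spectrum. Since eqs. (6) and (7) equate cumulative distributions, the spectrum $\rho_{a,\mu}/\ell$ is mapped exactly onto eq. (2), for all $n\ge1$ together.

## 3 Simple model properties

Two things must be shown for this construction to be meaningful. The function $\rho_{a,\mu}/\ell$ must be the smooth spectrum that belongs to the area law, and the weight $W_1$ must not be a matter of convention.

### 3.1 The mass spectrum

The first result is that there is a $\delta>0$, determined by the light hadrons alone, such that

$$\int_0^X g=\frac1\ell\,\rho_{a+1,\mu+1}(X)+D(X)+O(e^{-X/5}), \tag{8}$$

$$D(X)=O(X^{a+1-\delta}),\qquad D'(X)=O(X^{a-\delta}),$$

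as $X\to\infty$ at fixed parameters. In a bin of any fixed width, $g$ thus equals $\rho_{a,\mu}/\ell$ up to a relative error $O(X^{-\delta})$. The hadron masses and flavour probabilities enter this smooth spectrum only through $\ell$.

The derivation has four steps. We write $\alpha=a+1$, and $C$ denotes constants.

**1. An exact transform.** Run the cascade (1) for $n$ steps, and define

$$\zeta_j=z_j\prod_{i<j}(1-z_i),\qquad Z=\sum_j\zeta_j,\qquad u_j=\frac{\zeta_j}{Z},\qquad t=\frac{1-Z}{Z}.$$

Then $\prod_j(1-z_j)=1-Z$ and $z_1=Zu_1$. Furthermore [4, 8],

$$\prod_j\frac{dz_j}{z_j}=\frac{dZ}{Z}\,\delta\Big(1-\sum_ju_j\Big)\prod_j\frac{du_j}{u_j},\qquad
\sum_j\frac{y_j}{z_j}=A+tX .$$

The cascade probability is therefore the integrand of eq. (2) times $Z^{-1-\mu}(1-Z)^ae^{-tX}dZ$.

Now use the variable $x=-\ln(1-Z)=\ln(1+1/t)$, which is the sum of the steps $-\ln(1-z_j)$. Let $h(x)$ be its density, summed over $n$, with the last label fixed to $\beta$. We obtain

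$$G(t)\equiv\int_0^\infty dX\,e^{-tX}g(X)=t^{-a-1}(1+t)^{a-\mu}\;h\big(\ln(1+1/t)\big). \tag{9}$$

Thus the Laplace transform of the finite-mass spectrum is given by the density of breaks on an infinite string. By eq. (5), a constant $h$ corresponds to $\rho_{a,\mu}$.

**2. Analyticity.** A single step has the density

$$\phi_j(x)=e^{-\alpha x}\,\frac{(1+t)^{1+\mu_j}e^{-yt}}{w_{\mu_j}(y)},\qquad t=t(x)=\frac1{e^x-1}, \tag{10}$$

which is analytic for $\operatorname{Re}x>0$. In that half-plane

$$\theta(x)\equiv\operatorname{Re}t(x)+\tfrac12=\tfrac12\operatorname{Re}\coth(x/2)>0,$$

and $\theta=\operatorname{Re}(1/x)+O(|x|)$ near the origin. We use the bounds

$$|e^{-yt}|\le e^{y/2}e^{-y_{\min}\theta},\qquad 1/w_{\mu_j}(y)\le C(1+y)^\alpha .$$

All dependence on $y$ below is then bounded by $B(y)=(1+y)^{\alpha+1}e^{y/2}$. This function is square integrable over the labels, by the assumptions of section 2.2.1.

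The $n$-step term of $h$ is the convolution

$$h_n(x)=\frac1x\int\prod_j dv_j\;\delta\Big(1-\sum_jv_j\Big)\Big\langle\prod_j x\,\phi_j(v_jx)\Big\rangle .$$

On compact subsets of $\operatorname{Re}x>0$, each factor is at most $CB(y_j)$, uniformly in $0<v_j\le1$, because the exponential damps the power of $1/v_j$. The Cauchy–Schwarz inequality gives $\langle\prod_jB(y_j)\rangle\le C^n$, and the simplex has volume $1/(n-1)!$. Hence $h=\sum_nh_n$ is analytic for $\operatorname{Re}x>0$.

By eq. (9), $G$ then continues to $\operatorname{Re}t>-\tfrac12$, cut along the negative axis.

Next take $-\tfrac14\le\operatorname{Re}t\le1$ with $|\operatorname{Im}t|$ large. Then $x$ is small and $\theta(vx)\ge1/(6v)$. It follows that $|x\phi_j(vx)|\le CB(y_j)|x|^{-\mu_j}$, and so $|h(x)|\le C|x|^{-1-\mu}$. Thus $G$ is bounded in this strip, away from the origin.

**3. The plateau.** In the sector $|\arg x|\le\pi/4$, eq. (10) gives

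$$e^{\alpha x}\phi_j(x)=\frac1{w_{\mu_j}(y)}+O\big(B(y)e^{-\operatorname{Re}x}\big).$$

Let $\hat\phi(\sigma)=\int_0^\infty e^{-\sigma x}\phi_j\,dx$, and rotate the integration ray by $\pm\pi/4$. This shows that $\hat\phi$ equals $1/[w_{\mu_j}(y)(\sigma+\alpha)]$ plus a remainder. The remainder is analytic and $O(B(y)/|\sigma+\alpha+1|)$ in the sector $|\arg(\sigma+\alpha+1)|\le2\pi/3$.

Write $\hat\phi(\sigma;\xi,\xi')$ for the species average at given labels, and define on $L^2(\pi)$ the operator

$$(\Lambda\psi)(\xi')=\int\pi(d\xi)\,\psi(\xi)\,\hat\phi(\sigma;\xi,\xi').$$

Summing over $n$ gives the Laplace transform of $h$,

$$\hat h(\sigma)=\hat\phi(\sigma;Q,\beta)+\int\pi(d\xi)\,\big[(1-\Lambda)^{-1}\hat\phi(\sigma;Q,\cdot)\big](\xi)\;\hat\phi(\sigma;\xi,\beta). \tag{11}$$

Three facts locate its singularities.

- For $\operatorname{Re}\sigma\ge0$ and $\sigma\ne0$, the kernel is the transform of a probability density and has modulus below one. Hence $\|\Lambda\|<1$.
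- At $\sigma=0$ the kernel is identically one, so $\Lambda$ projects on constants. This simple eigenvalue moves to $1-\ell\sigma+O(\sigma^2)$. Hence $\hat h$ has a simple pole with residue $1/\ell$.
- At infinity in the sector, both $\|\Lambda\|$ and $\hat h$ are $O(1/|\sigma|)$.

By compactness there is a $\delta\in(0,\alpha)$ such that the origin is the only singularity with $\operatorname{Re}\sigma\ge-\delta$.

Move the inversion contour to the segment $\operatorname{Re}\sigma=-\delta$, $|\operatorname{Im}\sigma|\le L$, continued by rays at angles $\pm5\pi/8$. For large $L$ only the pole at the origin is crossed. The remaining integral converges for $|\arg x|<\pi/8$ and gives

$$h(x)=\frac1\ell+O(e^{-\delta\operatorname{Re}x}),\qquad |\operatorname{Im}x|\le\pi,\quad \operatorname{Re}x\to\infty. \tag{12}$$

**4. Inversion.** Let $E(t)$ be the transform of $g-\rho_{a,\mu}/\ell$. By eqs. (9) and (12), it is $O(|t|^{\delta-\alpha})$ near the origin of the cut plane. By step 2 it is bounded in the rest of the strip.

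Take a smooth function $\eta$ that falls from one to zero over an interval of width $\omega=e^{-X/4}$ adjacent to $X$. Then

$$\int\eta\,\Big(g-\frac{\rho_{a,\mu}}\ell\Big)=\frac1{2\pi i}\int_{\operatorname{Re}t=1}dt\,E(t)\Phi(t),\qquad
\Phi(t)=-\frac1t\int dX'\,e^{tX'}\eta'(X').$$

A partial integration gives $|\Phi|\le Ce^{X\operatorname{Re}t}/[\,|t|(1+\omega|t|)\,]$. We may therefore move the contour to $\operatorname{Re}t=-\tfrac14$, leaving a loop around the cut. The vertical parts contribute $O(Xe^{-X/4})$. The loop contributes $-\int\eta'D$, where

$$D(X)=\frac1{2\pi i}\int_{\rm loop}\frac{dt}{t}\,e^{tX}E(t).$$

Letting the loop circle the origin at radius $1/X$ gives the stated bounds on $D$ and $D'$.

Finally, $g\ge0$, so $\int_0^Xg$ lies between the results for the interval placed just below and just above $X$. These differ by $O(X^{a+1}e^{-X/4})$. This proves eq. (8).

### 3.2 The sum rule

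The term $D(X)$ could hide an additive constant, and with it any change of $W_1$. We now exclude this.

Suppose that there are finitely many labels, with $\beta$ among them. This allows any number of flavours and any finite grid of transverse momenta. Suppose also that the matrix $R(\xi,\xi')$, the species average of $1/w_0(y)$, is non-singular. Labels that give identical mass distributions are counted once. Then

$$\int_0^Xg=\frac1\ell\,\rho_{a+1,\mu+1}(X)+\sum_jc_j\,\rho_{a_j+1,\mu+1}(X)+O(X^{-\epsilon}) \tag{13}$$

for some $\epsilon>0$. The sum is finite, with

$$-1\le\operatorname{Re}a_j<a,\qquad a_j\ne-1 .$$

The numbers $a_j-a$ are zeros of $\det(1-\Lambda)$. They are the secondary Regge poles of the light string and do not depend on the heavy quark. At a multiple zero, $c_j$ is a polynomial in $\partial/\partial a_j$.

To derive eq. (13), note that eq. (11) is now the $\beta$ component of $(1-\Lambda)^{-1}\hat\phi(\sigma;Q,\cdot)$. It is meromorphic in the sector of step 3, with finitely many poles there.

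At $\sigma=-\alpha$, the matrix $\Lambda$ has a simple pole. Its residue is $R$ weighted by $\pi$, which is invertible. Therefore $(1-\Lambda)^{-1}=O(\sigma+\alpha)$, and this zero cancels the simple pole of $\hat\phi(\sigma;Q,\cdot)$. So $\hat h$ is regular at $\sigma=-\alpha$, although its one-hadron term has a pole there with residue $W_1$.

Move the contour of step 3 to $\operatorname{Re}\sigma=-\alpha-\epsilon$, with $\epsilon$ small. By eqs. (5) and (9), a term $e^{\sigma_jx}$ in $h$ corresponds to the spectrum $\rho_{a+\sigma_j,\mu}$. Subtracting these terms before step 4 gives eq. (13).

The point of eq. (13) is that it has no constant term. The secondary terms behave as $X^{a_j+1}$ times powers of $\ln X$, so no nonzero combination of them tends to a limit. Changing $W_1$ would add a constant. Hence *the states with two or more hadrons determine the single-hadron weight*: eq. (3) gives the only total weight for which a relation of the form (13) holds.

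For a single label, that is, for independently drawn hadron masses, there is a simple condition for the secondary terms to be absent. Let $T(x)=e^{\alpha x}\int_x^\infty\phi$, with $\phi$ the species-averaged light step density. Two partial integrations give

$$1-\Lambda(\sigma)=\frac{\sigma}{\sigma+\alpha}\Big[1+\int_0^\infty dx\,e^{-(\sigma+\alpha)x}\,T'(x)\Big].$$

The bracket cannot vanish for $\operatorname{Re}\sigma\ge-\alpha$ if

$$\int_0^\infty|T'(x)|\,dx<1. \tag{14}$$

The sum in eq. (13) is then empty, and eq. (8) holds with $\delta>a+1$. We verify eq. (14) for an example in section 4.1.

### 3.3 Mass shifts

Equations (7) and (8) give

$$X_h-X_p=O(X_p^{1-\delta}).$$

The relative shift thus vanishes for heavy strings, which follow the ordinary area law.

When the secondary terms are absent, the shift is $o(X_p^{-a})$. Suppose that collapse were stopped at another value $X_0'$, with the remaining strings mapped in order onto the multi-hadron states. Equation (13) would then give

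$$X_h-X_p\simeq\Gamma(a+1)\big[\ell W_1-\rho_{a+1,\mu+1}(X_0')\big]X_p^{-a}.$$

So eq. (6) is the only threshold that does not leave such a tail of displaced strings.

A weight function with peaks at the hadron masses was considered in [2]. One objection was that its coefficients would have to change with the partonic spectrum in order to conserve the cross section. Consider the fixed weight $\ell g/\rho_{a,\mu}$, applied to the spectra $\rho_{a,\mu}e^{-tX}$. By eq. (9) it changes the cross section by the fraction $\ell h-1=O(t^\delta)$, while the collapse fraction is $\ell W_1t^{a+1}$ at small $t$. For $\delta>a+1$, the violation is thus asymptotically negligible even compared with the collapse rate itself.

### 3.4 The heavy-quark limit

Let $m_Q\to\infty$ with $\bar\Lambda_H=m_H-m_Q>0$ fixed. For $\mu>a$, eq. (5) implies

$$\rho_{a+1,\mu+1}(X)=\frac{\langle(X-\gamma)_+^{a+1}\rangle}{\Gamma(a+2)},$$

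where $\gamma$ is gamma distributed with shape $\mu-a$. The variable $(\gamma-\mu)/\sqrt\mu$ tends to a unit Gaussian $N$, with convergence of all moments.

In $w_\mu(y_H)$ put $t=\tau/\sqrt\mu$. The integrand is then dominated by $\tau^ae^{-2\sqrt b\bar\Lambda_H\tau}$, so the limit can be taken inside. Both sides of eq. (6) scale as $\mu^{(a+1)/2}$, and the left side is monotonic. Hence $M_0-m_Q$ tends to the finite value $E_0$ given by

$$\frac{\big\langle(2\sqrt b\,E_0-N)_+^{a+1}\big\rangle}{\Gamma(a+2)}
=\ell\sum_HP_H\Big[\int_0^\infty d\tau\,\tau^ae^{-2\sqrt b\,\bar\Lambda_H\tau-\tau^2/2}\Big]^{-1}. \tag{15}$$

The members of a degenerate spin doublet are produced in the ratio of their $P_H$, as heavy-quark symmetry requires.

## 4 Applications

The numbers in this section are direct evaluations of the formulae above. No events have been generated.

### 4.1 Charm and bottom thresholds

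We take $b=0.9\ \mathrm{GeV}^{-2}$ and the quark masses of [2], together with $a=\tfrac12$. The light hadrons are represented by one transverse mass, $y=\tfrac12$, or about 0.75 GeV. Then

$$w_0(\tfrac12)=e^{1/4}\big[\tfrac32K_0(\tfrac14)-\tfrac12K_1(\tfrac14)\big]=0.563,\qquad \ell=0.85 .$$

To verify eq. (14), put $\psi=e^{\alpha x}\phi=(1+t)e^{-yt}/w_0$. This function has a single maximum, of height $e^{y-1}/(yw_0)$.

Since $e^{-\alpha x}T'(x)=\int_x^\infty e^{-\alpha v}\psi'(v)\,dv$, the function $T$ also has at most one turning point, a maximum. Moreover $T(0)=1$, $T(\infty)=1/(\alpha w_0)$ and $T\le\max\psi/\alpha$. Therefore

$$\int_0^\infty|T'|\,dx\le\frac{2e^{y-1}/y-1}{\alpha w_0}-1=0.69<1 .$$

The sum rule thus holds without secondary terms, and $\delta>3/2$. With spin-averaged meson masses, eq. (6) gives the following thresholds (masses in GeV).

| | $m_Q$ | $m_H$ | $w_\mu(y_H)$ | $X_0$ | $M_0$ | $M_0-m_H$ |
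|---|---|---|---|---|---|---|
| charm | 1.5 | 1.97 | 0.163 | 5.0 | 2.37 | 0.40 |
| bottom | 4.8 | 5.31 | 0.0376 | 29.3 | 5.71 | 0.40 |

A 10% change in $\ell$ moves $M_0$ by 0.06–0.07 GeV. The charm value lies between the $\mathrm D\pi$ and $\mathrm D^*\rho$ thresholds, where the prescription of [2] passes from collapse to decay. Here it is obtained without input from hadronic collisions.

### 4.2 Two-body decays

For $n=2$, at fixed transverse masses and string mass $M$, there are two solutions $u_\pm=(E_H\pm p)/M$. Here $p$ is the magnitude of the longitudinal momentum in the string rest frame. The two solutions have the same Jacobian, and $m_{\perp H}^2(1/u_--1/u_+)=2Mp$.

By eq. (2), the heavy hadron moves opposite to the heavy quark with probability

$$\mathcal P_{\rm opposite}=\Big[1+\exp\Big(2bMp-2bm_Q^2\operatorname{artanh}\frac p{E_H}\Big)\Big]^{-1}. \tag{16}$$

The formula in [2] lacks the second term of the exponent, which comes from Bowler's area. Without that term, the probability vanishes exponentially as $m_Q\to\infty$ at fixed $p$ and fixed energy release. With it, the exponent has the finite limit $2bp\,(M-m_Q+\bar\Lambda_H)$.

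The difference already matters for bottom. For $M=5.8$ GeV, $E_H=5.3$ GeV and $p=0.3$ GeV, eq. (16) gives 31% instead of 4%.

### 4.3 Beam remnants

Let $q$ be the momentum of the light end, so that $s=(p_Q+q)^2$, and write $z=u_1$. Decomposing along the two light-like directions of the string gives

$$p_H=z\,p_Q+\frac{m_\perp^2/z-zm_Q^2}{s-m_Q^2}\,q+p_\perp . \tag{17}$$

The second term is the drag. Its mean requires only $\langle z\rangle$ and $\langle m_\perp^2/z\rangle$, and both follow from section 3.1.

Insert $\mathcal O\,u_1^k$ in eq. (2), where $k<\mu+1$ and $\mathcal O\ge0$ is a polynomially bounded function of the species and $p_\perp$ of the heavy hadron. Since $u_1=(1+t)z_1$, eq. (9) holds with $\mu\to\mu-k$ and with the first step weighted by $\mathcal Oz_1^k$. The bounds of steps 2–4 apply as before. The residue at $\sigma=0$ becomes $\langle\mathcal Oz^k\rangle_\infty/\ell$, where the subscript denotes the infinite-string average.

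In a bin of fixed width in the hadronic $X$, with both $\rho$ functions integrated over the bin, we obtain

$$\langle\mathcal Oz^k\rangle_X=\langle\mathcal Oz^k\rangle_\infty\,\frac{\rho_{a,\mu-k}(X)}{\rho_{a,\mu}(X)}+O(X^{-\delta}). \tag{18}$$

For $\delta>1$, as in our example, the leading correction is the factor $1+ak/(bs)$. It is independent of all quark and hadron masses. Taking $k=0$ shows that the species composition and the $p_\perp$ distribution have no $1/s$ correction.

There is a direct check for $a>0$. Removing the first hadron leaves a light string at $(1-z)(X-y/z)$, with spectrum $\rho_{a,0}$. To first order this multiplies $f(z)$ by

$$1+\frac aX\Big[\frac a{1-z}-\frac yz\Big].$$

A partial integration gives $\langle z^k[a/(1-z)-y/z]\rangle=(k+a-\mu)\langle z^k\rangle$. After normalization this reproduces $1+ak/X$. The factor $(1-y/zX)^a$ used in [9] contains only the second term in the bracket, although the first is of the same order in $1/X$.

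The collapse probability is also explicit. Let the light end be collinear with the beam, carrying a fraction $\chi$ of the remnant momentum $P_r^+$ with distribution $f_r(\chi)$. A heavy quark of rapidity $Y$ has $s=m_Q^2+\chi P_r^+m_{\perp Q}e^{-Y}$, so that

$$\mathcal P_{\rm collapse}=\int_0^{\chi_0}f_r(\chi)\,d\chi,\qquad \chi_0=\frac{(M_0^2-m_Q^2)\,e^{Y}}{P_r^+\,m_{\perp Q}} . \tag{19}$$

This is the collapse contribution for one colour connection, before primordial $k_\perp$ is added. A full production asymmetry also requires the sum over colour flows.

## 5 Summary and outlook

We have replaced the three hadronization regimes of [2] by the area law and one duality assumption. The mass spectrum of that law, summed over all multiplicities and with a massive endpoint, is given by the exact transform (9) and the estimate (8). The sum rule (13) fixes the single-hadron weight. The collapse threshold (6) then contains only quantities that already enter high-energy fragmentation. The threshold and the two-body distribution have proper heavy-quark limits, and the finite-mass drag is given by eqs. (17) and (18).

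The limitations are the following.

- The duality map of section 2.2.3 is a model assumption. It is not derived from QCD.
- The strings are straight and the light end is massless. No baryon pairs are produced at the breaks.
- Equation (8) covers Gaussian transverse momenta and diquark ends. The sum rule is proved only for a finite, non-degenerate set of labels that includes the light end.
- The bound $\delta>a+1$ has been verified for the one-mass example, but not for a full tune.
- The model has not been implemented in an event generator, so we make no claim about the fit to measured asymmetries.

An implementation would need one table of eq. (7) for each pair of endpoint flavours, together with a finite-mass sampler such as that of [7]. Since the collapse threshold is no longer separately adjustable, the charm and bottom asymmetries would then constrain the beam remnants and the colour flow more directly.
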